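\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Facial symmetry and the preduals of $JBW^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex Banach space is shown to be the predual of a $JBW^*$-triple if and only if it is a neutral strongly facially symmetric space with the Jordan decomposition and joint Peirce properties. Neither extreme points nor a spectral axiom are assumed. It follows that the three pure state properties and $L$-embeddedness can be deleted from the Neal--Russo characterization of the dual ball of a $JB^*$-triple. The predual of $H^\infty$ shows that the Jordan decomposition property cannot be omitted from the first result.
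\end{abstract}

\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

One way to account for the algebraic formalism of quantum mechanics is to recover the product of observables from the convex geometry of the states. Alfsen and Shultz \cite{AS} did this for $JB$-algebras by an analysis of pure states. The normal state space of a $JBW$-algebra may have no pure states, and it was characterized by Iochum and Shultz \cite{IS} through spectral duality and an ellipticity condition.

For $JB^*$-triples, which carry no global order, Friedman and Russo \cite{FR86,FR89a} proposed the framework of facially symmetric spaces. They showed that the predual of a $JBW^*$-triple is neutral and strongly facially symmetric \cite{FR89b}. They also classified the atomic spaces of this kind that satisfy three pure state properties (STP, FE, ERP) and a joint Peirce property JP \cite{FR92,FR93}. Neal and Russo \cite{NR} added the Jordan decomposition property, calling the resulting spaces locally base normed. Their main theorem \cite[\S3.3]{NR} says that a Banach space $X$ is isometric to a $JB^*$-triple if and only if $X^*$ is a neutral strongly facially symmetric space which is
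\begin{center}
locally base normed, strongly spectral and $L$-embedded,\\ and satisfies STP, FE, ERP and JP.
\end{center}
The proof embeds $X$ in the dual of the atomic part of $X^*$, so it does not apply to spaces without extreme points. Later structure theorems concern mainly real spaces and $L^1$-spaces \cite{YIK,KS}, and the pure state properties are still treated as separate axioms in \cite{KIA}. We know of no improvement of the theorem of \cite{NR} in the complex case.

In this paper the triple product is constructed directly from the facial symmetries, with no use of extreme points. The main results are the following.

\medskip
\noindent{\bf Theorem~\ref{main}.} {\it A complex Banach space is isometric to the predual of a $JBW^*$-triple if and only if it is a locally base normed, neutral, strongly facially symmetric space satisfying JP.}

\medskip
\noindent{\bf Theorem~\ref{algebra}.} {\it In the dual of a locally base normed, neutral, strongly facially symmetric space, every geometric Peirce $2$-space is a $JBW^*$-algebra. Here JP is not assumed.}

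\medskip
\noindent{\bf Theorem~\ref{dual}} (in part){\bf .} {\it A complex Banach space $X$ is isometric to a $JB^*$-triple if and only if $X^*$ is a locally base normed, strongly spectral, neutral, strongly facially symmetric space satisfying JP. Of the spectral axiom, only the closure of $X$ under cubes is needed.}

\medskip
Thus STP, FE, ERP, $L$-embeddedness and the existence of spectral resolutions all follow from the remaining axioms. One might hope that neutral strong facial symmetry alone characterizes the preduals of $JBW^*$-triples. Example~\ref{hardy} shows that this is false, even for separable spaces with JP. We have not been able to decide whether JP is redundant in Theorem~\ref{main}, except when some norm exposed face has dense span.

This paper is organized as follows. Section~\ref{sec1} collects the background and a criterion for the norm axioms of a $JB^*$-triple. In Section~\ref{sec2} we show that the Jordan decomposition turns products of facial symmetries into one-parameter groups of isometries, whose generators give the Jordan product of a Peirce $2$-space. Section~\ref{sec3} constructs the isometries that move a complete tripotent in the Peirce $1$ directions, and then the triple product. The application to dual spaces and the examples are in Section~\ref{sec4}.

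\section{Preliminaries}\label{sec1}

\subsection{Facially symmetric spaces}

Throughout, $Z$ is a complex Banach space and $U=Z^*$. A weak$^*$-continuous operator on $U$ and its preadjoint are denoted by the same letter.

We write $f\perp g$ if $\|f\pm g\|=\|f\|+\|g\|$. For $x$ in the unit ball of $U$ put $F_x=\{f\in Z:\|f\|\le1,\ f(x)=1\}$. The nonempty sets $F_x$ are the \emph{norm exposed faces}. The space $Z$ is \emph{strongly facially symmetric} (SFS) if each such face $F$ has a linear isometric involution $S_F$ with fixed space $\overline{\rm sp}\,F\oplus F^\perp$, and $S_Fx=x$ whenever $F\subset F_x$. The \emph{Peirce projections} $P_2,P_0,P_1$ project onto $\overline{\rm sp}\,F$, onto $F^\perp$ and onto the $-1$ eigenspace of $S_F$. The space is \emph{neutral} if $\|P_2f\|=\|f\|$ implies $P_2f=f$, for every $F$.

Let $Z$ be neutral and SFS. Each norm exposed face is $F_u$ for exactly one $u$ which vanishes on $F_u^\perp$, its \emph{geometric tripotent}. We say simply \emph{tripotent}, and count $0$ as one, with $P_0(0)=I$. We write $S_u$, $P_k(u)$, $Z_k(u)$, $U_k(u)$ for the symmetry, the Peirce projections and their ranges, and we put
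\[
D(u)=P_2(u)+\tfrac12P_1(u).
\]
The relation $u\le w$ means $F_u\subset F_w$, and $t\perp u$ means $t\in U_0(u)$. For $\|x\|\le1$, let $[x]$ be the tripotent with $F_{[x]}=F_x$.

The following facts are due to Friedman and Russo. See \cite[\S\S1--2]{FR86} and \cite{FR89a}, in particular 1.5, 1.6, 1.8, 2.1--2.5, 3.3, 3.4, 4.2 and 4.3 of the latter.

\begin{description}
\item[(F1)] The Peirce projections are contractive, and $Z_2(u)\perp Z_0(u)$. The symmetry of a face is unique. Hence a weak$^*$-continuous surjective isometry $g$ of $U$ permutes the tripotents, and $gP_k(u)g^{-1}=P_k(gu)$.
\item[(F2)] For $\|x\|\le1$, $F_u\subset F_x$ if and only if $x-u\in U_0(u)$. If $x\in U_k(u)$, then $[x]\in U_k(u)$. If $u\le w$, then $u\in U_2(w)$ and $w-u$ is a tripotent.
\item[(F3)] For $f\in Z$ there is a smallest tripotent $v(f)$ with $f(v(f))=\|f\|$. If $f\in Z_k(u)$, then $v(f)\in U_k(u)$. If $f\perp g$, then $v(f)\perp v(g)$ and $v(f+g)=v(f)+v(g)$.
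\item[(F4)] If a tripotent $t$ lies in $U_k(u)$, then $t$ and $u$ are \emph{compatible}, that is, their Peirce projections commute. If $k=0$ or $2$, then $U_2(t)\subset U_k(u)$. Also $t\perp u$ if and only if $F_t\perp F_u$. In that case $t+u$ is a tripotent and $U_0(t+u)=U_0(t)\cap U_0(u)$.
\end{description}

We use these without comment, together with three immediate consequences. An intersection of Peirce spaces of mutually compatible tripotents is the weak$^*$-closed span of the tripotents in it. If $s\perp t$ and $s,t\le r$, then $s+t\le r$. If $s\perp t$ and $|\lambda|=|\mu|=1$, then $U_2(\lambda s+\mu t)=U_2(s+t)$.

\begin{lemma}\label{split}
Let $p,r$ be tripotents with $S_pr=r$. Then $a=P_2(p)r$ and $b=P_0(p)r$ are orthogonal tripotents. If $p,r\le u$, then $a\le p$ and $b\le u-p$.
\end{lemma}
\begin{proof}
The tripotents $[a]\in U_2(p)$ and $[b]\in U_0(p)$ are orthogonal and lie below $r$, so $[a]+[b]\le r$. Let $f\in F_r$ have Peirce components $f_k$. Then $1=f_2(a)+f_0(b)\le\|f_2\|+\|f_0\|\le1$, so $f([a]+[b])=1$. Thus $r=[a]+[b]$, whence $a=[a]$ and $b=[b]$. Finally, $F_u\cap Z_2(p)=F_p$ and $F_u\cap Z_0(p)=F_{u-p}$.
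\end{proof}

Following \cite{NR}, $Z$ is \emph{locally base normed} if, for every norm exposed face $F$, each $f\in{\rm sp}_\RR F$ has a \emph{Jordan decomposition} $f=f_+-f_-$, with $f_\pm\in\RR^+F$ and $\|f\|=\|f_+\|+\|f_-\|$. Then $f_+\perp f_-$. The space satisfies \emph{JP} if $S_{s+t}=S_sS_t$ whenever $s\perp t$.

All of these axioms pass to $L$-summands, and tripotents and Peirce projections decompose along the summands. The pure state properties are symmetry of transition probabilities (STP), exposedness of norm closed proper faces (FE), and preservation of extreme rays by the projections $P_2(u)$ (ERP). They are never assumed below.

\subsection{$JB^*$-triples and hermitian operators}

An operator $H$ is \emph{hermitian} if $\|e^{itH}\|=1$ for real $t$, or equivalently if its numerical range is real. If $H$ is hermitian, $iH$ is called skew-hermitian. We use the following standard facts \cite{BD}.
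\begin{itemize}
\item The skew-hermitian operators form a real Lie algebra. It contains $\delta$ if there are isometries of the form $I+\theta\delta+O(\theta^2)$ for small real $\theta$. On a dual space it is closed under bounded pointwise weak$^*$ limits.
\item The norm of a hermitian operator equals its spectral radius and its numerical radius (Sinclair's theorem).
\item The closed convex hull of the numerical range can be computed from a dense set of unit vectors, with one supporting functional for each.
\end{itemize}

By a \emph{triple product} we mean a bounded map $\{x,y,z\}$ which is symmetric and bilinear in $x,z$ and conjugate linear in $y$. Put $x\bx y=\{x,y,\cdot\}$. A \emph{$JB^*$-triple} is a complex Banach space with a triple product such that every $a\bx a$ is hermitian, has nonnegative spectrum and has norm $\|a\|^2$, and every $i\,a\bx a$ is a derivation of the product. The last condition is the Jordan triple identity. A \emph{$JBW^*$-triple} is a $JB^*$-triple which is a dual space.

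For the elementary theory we refer to \cite{Kaup,FR85,CR,HS}. This includes the Peirce rules, orthogonality, the spectral theorem, and the fact that surjective linear isometries preserve the triple product. The predual of a $JBW^*$-triple is neutral and SFS, and its geometric tripotents and Peirce projections are the algebraic ones \cite{FR89b}. It is locally base normed and satisfies JP, by the Jordan decomposition of normal functionals and the joint Peirce decomposition.

\begin{lemma}\label{corner}
Let $Z$ be neutral and SFS, let $W$ be $U$ or some $U_2(u)$, and let $H$ be hermitian on $W$. For every tripotent $t\in W$,
\[
P_2(t)HP_0(t)=0=P_0(t)HP_2(t)\quad\text{on }W.
\]
Hence, for $f$ in the predual of $W$, the number $f(Hx)$ is the same for all $x$ in the unit ball of $W$ with $f(x)=\|f\|$.
\end{lemma}
\begin{proof}
Let $f\in Z_2(t)$, and let $x_0$ be in the unit ball of $W\cap U_0(t)$. For $|\lambda|\le1$, the element $v(f)+\lambda x_0$ supports $f$, so $f(H(v(f)+\lambda x_0))$ is real. Thus $f(Hx_0)=0$. The second equation is proved in the same way. For the last statement take $t=v(f)$.
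\end{proof}

\begin{lemma}\label{criterion}
Let $Y^*$ be a dual Banach space with a separately weak$^*$-continuous triple product. Let $\Pi$ be a set of pairs $(f,x)\in Y\times Y^*$ of unit vectors with $f(x)=1$, whose first coordinates are dense in the unit sphere of $Y$. Suppose that
\[
\|x\bx x\|\le1\quad\text{and}\quad|f(a)|^2\le f\{a,a,x\}\qquad((f,x)\in\Pi,\ a\in Y^*).
\]
Then every $a\bx a$ is hermitian, with nonnegative spectrum and norm $\|a\|^2$.
\end{lemma}
\begin{proof}
Fix $(f,x)\in\Pi$. The function $a\mapsto f\{a,a,x\}$ comes from a positive, separately weak$^*$-continuous sesquilinear form, so it is convex and weak$^*$ lower semicontinuous. It is at most $1$ on the second coordinates of $\Pi$, whose weak$^*$-closed convex hull is the unit ball. Therefore $|f(a)|^2\le f\{a,a,x\}\le\|a\|^2$.

It follows that the numerical range of the preadjoint of $a\bx a$ lies in $[0,\|a\|^2]$ and has supremum $\|a\|^2$. Now apply Sinclair's theorem.
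\end{proof}

\begin{lemma}\label{critical}
Let $G$ be a group of weak$^*$-continuous isometries of $Y^*$. Let $\mathcal S$ be a bounded set of operators with $e^{t\delta}\in G$ for $\delta\in\mathcal S$ and $t\in\RR$. Given $f\in Y$, $x\in Y^*$ and $\varepsilon>0$, there is $g\in G$ with $|\re f(g\delta x)|\le\varepsilon$ for all $\delta\in\mathcal S$.
\end{lemma}
\begin{proof}
Choose $g$ so that $\re f(gx)$ is within $t^2$ of its supremum over $G$. Comparison with $ge^{\pm t\delta}$ gives $|\re f(g\delta x)|\le Ct$ for small $t>0$, with $C$ independent of $t$ and $\delta$.
\end{proof}

\section{Jordan structure of Peirce 2-spaces}\label{sec2}

In this section $Z$ is neutral, SFS and locally base normed. Property JP is not assumed.

\subsection{Jordan decomposition and conjugations}

For a tripotent $u$ put
\[
V(u)={\rm sp}_\RR F_u,\qquad A(u)=\{x\in U_2(u): f(x)\in\RR\text{ for all }f\in F_u\}.
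\]
Note that $A(\lambda u)=\lambda A(u)$ for $|\lambda|=1$. When $p\le u$ and $u$ is understood, we write $p'=u-p$. Part (b) of the next lemma is essentially in \cite[\S2.2]{NR}.

\begin{lemma}\label{real}
\begin{description}
\item[(a)] If $p\le u$, then $A(p)\subset A(u)$. On $U_2(u)$ we have $P_0(p)=P_2(p')$ and $P_1(p)=P_1(p')$.
\item[(b)] $Z_2(u)=V(u)\oplus iV(u)$, and the projection $\re$ onto $V(u)$ is contractive. Hence $A(u)$ is isometrically the dual of $V(u)$, and $U_2(u)=A(u)\oplus iA(u)$.
\item[(c)] Let $m\in A(u)$ be a tripotent and put $m_\pm=[(u\pm m)/2]$. Then $m_\pm\le u$, $m_+\perp m_-$, $m=m_+-m_-$, and $\re F_m\subset{\rm co}(F_{m_+}\cup-F_{m_-})$. If $U_2(m)=U_2(u)$, then $u=m_++m_-$ and $u\in A(m)$.
\item[(d)] If $S_tu=\pm u$, then each eigenspace of $S_t$ in $A(u)$ is the weak$^*$-closed real span of the tripotents in it.
\end{description}
\end{lemma}
\begin{proof}
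(a) For $f\in F_u$ we have $1=f(p)+f(p')\le\|P_2(p)f\|+\|P_0(p)f\|\le1$. So $P_2(p)f\in\RR^+F_p$ and $P_0(p)f\in\RR^+F_{p'}$, which gives both statements.

(b) If $f\in V(u)$, then $v(f)=v(f_+)-v(f_-)\in A(u)$ by (a). Hence $\|f+ig\|\ge\re(f+ig)(v(f))=\|f\|$ for $f,g\in V(u)$. Splitting the terms of an absolutely convergent series by the Jordan decomposition shows that $V(u)$ is complete. The assertions follow.

(c) The faces $F_{m_\pm}=F_u\cap F_{\pm m}$ are orthogonal, as one sees by evaluating at $u$ and at $m$. Since $m_+,-m_-\le m$, we have $m_+-m_-\le m$. If $f\in F_m$, then $\|\re f\|\le1$ and $(\re f)(m)=1$. So the Jordan decomposition of $\re f$ places it in ${\rm co}(F_{m_+}\cup-F_{m_-})$. Thus $f(m_+-m_-)=1$, and $m=m_+-m_-$.

If $U_2(m)=U_2(u)$, then $u-m_+-m_-$ lies in both $U_2(m)$ and $U_0(m)$, so it vanishes. Then $u\in A(m)$ by (a).

(d) $S_t$ preserves $V(u)$, and for $f\in V(u)$ we have $v(f)\in A(u)$ and $v(S_tf)=S_tv(f)$.
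\end{proof}

Let $Q_u$ be the conjugation of $U_2(u)$ with fixed space $A(u)$. It is bounded and weak$^*$-continuous, but is not yet known to be isometric. For $p\le u$ it extends $Q_p$ and $Q_{p'}$, and so commutes with every $P_k(p)$, because it commutes with $S_p$.

\begin{lemma}\label{key}
If $p\le u$, then $Q_{p-p'}=S_pQ_u$.
\end{lemma}
\begin{proof}
Both sides agree with $Q_p$ on $U_2(p)$ and with $Q_{p'}$ on $U_2(p')$. Let $h\in A(u)\cap U_1(p)$ and $f\in F_{p-p'}$. By Lemma~\ref{real}(c), $\re f\in{\rm co}(F_p\cup-F_{p'})$, so $\re(f(h))=0$. Thus $ih\in A(p-p')$, that is, $Q_{p-p'}h=-h$.
\end{proof}

\begin{lemma}\label{spin}
Let $p\le u$, let $m$ be a tripotent in $A(u)\cap U_1(p)$, and put $r=m_++m_-$. Then $r=a+b$ with $a\le p$ and $b\le p'$. The tripotent $n=a-b$ lies in $U_1(m_+)\cap U_1(m_-)$, and $m\in A(\lambda a+\bar\lambda b)$ whenever $|\lambda|=1$.
\end{lemma}
\begin{proof}
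$S_p$ interchanges $m_+$ and $m_-$, so Lemma~\ref{split} gives $a$ and $b$. The tripotents $r$, $m$, $n$ and $\lambda a+\bar\lambda b$ all have the same Peirce $2$-space.

Since $U_2(a)\subset U_2(p)$ and $U_2(b)\subset U_0(p)$, we have $P_2(a)m=P_2(b)m=0$, so $m\in U_1(a)$. Lemma~\ref{key} for $a\le r$ gives $im\in A(n)$. By Lemma~\ref{real}(c), $n\in A(im)$, that is, $in\in A(m)$. Lemma~\ref{key} for $m_+\le r$ now gives $S_{m_+}n=Q_mQ_rn=-n$, and likewise for $m_-$.

Finally $r\in A(m)$, so $\lambda a+\bar\lambda b=(\re\lambda)r+(\im\lambda)\,in\in A(m)$. Apply Lemma~\ref{real}(c) once more.
\end{proof}

\begin{lemma}\label{phase}
If $p\le u$ and $\theta\in\RR$, then $Q_{e^{i\theta}p+p'}=e^{2i\theta D(p)}Q_u$.
\end{lemma}
\begin{proof}
Put $\lambda=e^{i\theta/2}$ and $w=\lambda^2p+p'$. It suffices to show that $e^{i\theta D(p)}=\lambda^2P_2(p)+\lambda P_1(p)+P_0(p)$ maps $A(u)$ into $A(w)$, since both are real forms of $U_2(u)$. This is clear on $A(p)$ and on $A(p')$. For a tripotent $m\in A(u)\cap U_1(p)$, Lemma~\ref{spin} gives $\lambda m\in A(\lambda^2a+b)\subset A(w)$. Now use Lemma~\ref{real}(d).
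\end{proof}

\subsection{Hermitian operators}

Fix $u\ne0$ and write $A=A(u)$. In the rest of this section operators act on $U_2(u)$. Let $\cH$ be the real vector space of hermitian operators which preserve $A$. They are not assumed to be weak$^*$-continuous.

\begin{lemma}\label{offdiag}
If $p\le u$ and $m$ is a tripotent in $A\cap U_1(p)$, then $m\in\cH u$.
\end{lemma}
\begin{proof}
The operator $H=D(m_+)-D(m_-)$ preserves $A$, and $Hu=m$. In the notation of Lemma~\ref{spin}, put
\[
s=n+(u-r),\qquad w=e^{i\theta}m_++e^{-i\theta}m_-+(u-r).
\]
Two applications of Lemma~\ref{phase} give $Q_w=e^{2i\theta H}Q_u$. Since $s\in A$ and $Hs=0$, we get $s\in A(w)$. Also $U_2(s)=U_2(w)=U_2(u)$.

By Lemmas~\ref{real}(c) and~\ref{key}, $Q_sQ_w$ is the restriction of a facial symmetry, hence an isometry. This includes the case $\theta=0$. So $(Q_sQ_u)^{-1}Q_sQ_w=e^{-2i\theta H}$ is an isometry for every $\theta$.
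\end{proof}

\begin{proposition}\label{mult}
For each $x\in A$ there is a unique $L_x\in\cH$ with $L_xu=x$. The product $x\circ y=L_xy$ is commutative and separately weak$^*$-continuous, $\|L_x\|=\|x\|$, and $L_p=D(p)$ for $p\le u$.
\end{proposition}
\begin{proof}
Let $H\in\cH$. By Sinclair's theorem, $H$ has a real approximate eigenvalue $\lambda$ with $|\lambda|=\|H\|$. Taking real or imaginary parts, we find unit vectors $x_n\in A$ with $Hx_n-\lambda x_n\to0$. By the Bishop--Phelps theorem we may assume that $x_n$ attains its norm on $V(u)$. By the Jordan decomposition, after a change of sign, $f_n(x_n)=1$ for some $f_n\in F_u$. Lemma~\ref{corner} gives $f_n(Hu)=f_n(Hx_n)\to\lambda$. Hence $\|H\|=\|Hu\|$. The unit ball of $\cH$ is compact in the pointwise weak$^*$ topology, so $\cH u$ is weak$^*$-closed by the Krein--\v Smulian theorem.

Suppose that $0\ne f\in V(u)$ annihilates $\cH u$. By Lemmas~\ref{offdiag} and~\ref{real}(d), $S_pf=f$ for all $p\le u$. We may assume that $z=v(f)_+$ is nonzero. Then $f(z)>0$, and $S_pz=z$ for all $p\le u$.

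Let $m$ be a tripotent in $A\cap U_1(z)$. By Lemma~\ref{split}, $a=P_2(m_+)z$ lies below both $m_+$ and $z$. Then $a=S_za\le S_zm_+=m_-$, so $a=0$ and $z\perp m_+$. Thus $m_+=S_zm_+=m_-$, and $m=0$. It follows that $U_2(u)$ is the $\ell^\infty$-sum of $U_2(z)$ and $U_2(z')$. So $P_2(z)\in\cH$ and $z\in\cH u$, a contradiction. Hence $\cH u=A$.

For $x,y\in A$, the operator $[L_x,L_y]$ is skew-hermitian, so $[L_x,L_y]u\in A\cap iA=\{0\}$. Thus the product is commutative. By compactness and uniqueness, $x\mapsto L_xy$ is weak$^*$-continuous on bounded sets, hence weak$^*$-continuous.

Finally let $H\in\cH$ and $p\le u$. The element $H(p-p')$ lies in $A$, and it lies in $A(p-p')$ because $H$ is hermitian. By Lemma~\ref{key} it is fixed by $S_p$, so $P_1(p)Hp=\frac12P_1(p)Hu$. By Lemma~\ref{corner}, $P_0(p)Hp=0$ and $P_2(p)Hp=P_2(p)Hu$. Hence $Hp=D(p)Hu$. Taking $H=L_x$ gives $L_px=L_xp=D(p)x$.
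\end{proof}

\subsection{Characterization of the predual of a $JBW^*$-algebra}

Extend the product complex bilinearly, and write $x^*=Q_ux$. The use of $D(p)$ as multiplication by $p$ follows the ordered theory \cite{AS,IS}.

\begin{theorem}\label{algebra}
Let $Z$ be a locally base normed neutral SFS space. For every tripotent $u$, the space $U_2(u)$ with its given norm is a $JBW^*$-algebra with unit $u$. In particular, a nonzero Banach space is the predual of a $JBW^*$-algebra if and only if it is locally base normed, neutral and SFS, and has a norm exposed face with dense span.
\end{theorem}
\begin{proof}
We first prove the Jordan identity, in the form $J=0$, where
\[
J(x,y,z)=[L_{x\circ y},L_z]+[L_{y\circ z},L_x]+[L_{z\circ x},L_y].
\]
By weak$^*$-continuity we may take $z=p\le u$, $x\in A_j$ and $y\in A_k$, where $A_k=A\cap U_k(p)$. By uniqueness, $S_pL_xS_p=L_{S_px}$. So $A_1\circ A_1\subset A_2+A_0$ and $A_2\circ A_1\subset A_1$. Moreover, by Lemma~\ref{corner}, $L_x$ commutes with every $P_k(p)$ when $x\in A_2+A_0$. It follows at once that $J(x,y,p)=0$ if $j=k$.

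If $(j,k)=(2,0)$, then $x\circ y\in A_2\cap A_0=\{0\}$, and $J(x,y,p)=[L_x,L_y]$. This vanishes for tripotents $x\le p$ and $y\le p'$, by compatibility. Hence it vanishes in general.

If $(j,k)=(2,1)$, then $N=J(x,y,p)=[L_{x\circ y},L_p]+\frac12[L_x,L_y]$. This operator is skew-hermitian, preserves $A$ and anticommutes with $S_p$. Also $Nu=0$ and $Np=\frac14x\circ y-\frac14x\circ y=0$. So $[N,L_p]$ belongs to $\cH$ and kills $u$, and is therefore zero. Since $S_p$ is a polynomial in $L_p$, we get $N=0$. The case $(0,1)$ follows from $J(x,y,u)=0$ on replacing $p$ by $p'$.

Thus $U_2(u)$ is a Jordan $*$-algebra. The product
\[
\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*
\]
therefore satisfies the Jordan triple identity. It is preserved by the group $\Delta$ generated by the isometries $e^{iL_h}$, $h\in A$.

We claim that $\{\varphi\circ g:\varphi\in F_u,\ g\in\Delta\}$ is dense in the unit sphere of $Z_2(u)$. By Lemma~\ref{critical}, the $\Delta$-orbit of any $f$ comes arbitrarily close to $V(u)$. If $\psi\in V(u)$ and $p=v(\psi_-)$, then $\psi\circ e^{i\pi L_p}=\psi_++\psi_-\in\RR^+F_u$. This proves the claim.

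For $\varphi\in F_u$ and $h\in A$, expanding $|\varphi(e^{itL_h}u)|^2\le1$ to second order gives $\varphi(h)^2\le\varphi(h^2)$. Hence $|\varphi(a)|^2\le\varphi(a\circ a^*)=\varphi\{a,a,u\}$ for all $a$. Also $u\bx u=I$. So Lemma~\ref{criterion} applies to the pairs $(\varphi\circ g^{-1},gu)$, and $U_2(u)$ is a $JBW^*$-triple in which $u$ is unitary.
\end{proof}

By \cite{FR89b} and (F1), the geometric tripotents in $U_2(u)$ are exactly its algebraic tripotents, with the same Peirce projections there. If $t\in U_2(u)$, the triple product of $U_2(t)$ is the restriction of that of $U_2(u)$.

\section{Characterization of the predual of a $JBW^*$-triple}\label{sec3}

In this section $Z$ is neutral, SFS and locally base normed, and satisfies JP. For $s\perp t$, JP gives
\begin{align*}
U_2(s+t)&=U_2(s)\oplus U_2(t)\oplus(U_1(s)\cap U_1(t)),\\
U_1(s+t)&=(U_1(s)\cap U_0(t))\oplus(U_0(s)\cap U_1(t)),
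\end{align*}
and so $D(s+t)=D(s)+D(t)$.

\subsection{Collinear tripotents}

\begin{lemma}\label{three}
Let $s,t,w$ be tripotents.
\begin{description}
\item[(a)] If $s\perp t$, $S_ws=-s$ and $S_wt=t$, then $Q_{s+t}$ interchanges the two eigenspaces of $S_w$ in $U_1(s)\cap U_1(t)$.
\item[(b)] If $t\in U_1(s)$, and $U_2(t)\cap U_k(s)=\{0\}$ for $k=0$ or for $k=2$, then $U_2(t)\subset U_1(s)$.
\item[(c)] If $s,t$ are compatible and $U_2(s)\cap U_2(t)=\{0\}$, then $P_0(t)s$ and $P_1(t)s$ are orthogonal tripotents with sum $s$.
\end{description}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{key}, $S_wQ_{s+t}S_w=Q_{t-s}=S_tQ_{s+t}$. This equals $-Q_{s+t}$ on $U_1(s)\cap U_1(t)$.

(b) The fixed space of $S_s$ in $U_2(t)$ lies in $U_{2-k}(s)$. Let $m\in A(t)$ be a tripotent in it. Then $m_\pm\in U_2(m)\subset U_{2-k}(s)$, so $m_\pm=S_sm_\pm\le-t$. Since also $m_\pm\le t$, we get $m=0$. Apply Lemma~\ref{real}(d).

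(c) The spaces $J_k=U_2(s)\cap U_k(t)$, $k=0,1$, are the eigenspaces of the triple automorphism $S_t$ of $U_2(s)$. The range tripotent $e$ of an element $x\in J_0$ lies in $J_0$, so $\{x,U_2(s),x\}\subset U_2(e)\subset J_0$. Hence $\{x,J_1,x\}\subset J_0\cap J_1=\{0\}$.

Write $s=s_0+s_1$ with $s_k\in J_k$. The $J_1$-component of the equation $\{s,s,s_0\}=s_0$ now reads $\{s_1,s_0,s_0\}=0$. So $s_0$ and $s_1$ are orthogonal. Since their sum is a tripotent, both are tripotents.
\end{proof}

Tripotents $a,y$ are called \emph{rigidly collinear} if $U_2(a)\subset U_1(y)$ and $U_2(y)\subset U_1(a)$. In such a pair, $a=0$ if and only if $y=0$.

\begin{lemma}\label{match}
Let $a,y$ be rigidly collinear, and let $y=y_1+y_2$ with $y_1\perp y_2$. Then $a=a_1+a_2$ with $a_1\perp a_2$, where $a_j,y_j$ are rigidly collinear, $a_1\perp y_2$ and $a_2\perp y_1$.
\end{lemma}
\begin{proof}
Put $a_1=P_1(y_1)a$ and $a_2=P_0(y_1)a$. These are orthogonal tripotents with sum $a$, by Lemma~\ref{three}(c). Since $a\in U_1(y)$, JP gives $a_1\perp y_2$. Then $U_2(a_1)\subset U_1(y)\cap U_0(y_2)\subset U_1(y_1)$, and $U_2(y_1)\subset U_1(a)\cap U_0(a_2)\subset U_1(a_1)$. The same holds with the indices interchanged.
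\end{proof}

A chain of tripotents has the upper bound $[x]$, where $x$ is a weak$^*$ cluster point of the chain. So there is a maximal tripotent $c$, and $U_0(c)=\{0\}$. Fix $c$ and put
\[
\cA=U_2(c),\qquad K=U_1(c),\qquad\text{so that }U=\cA\oplus K.
\]
From now on, \emph{projection} means a projection $p$ of the $JBW^*$-algebra $\cA$, and $p'=c-p$. By JP, $K\cap U_1(p)=K\cap U_0(p')$.

\begin{lemma}\label{partner}
For every tripotent $y\in K$ we have $U_2(y)\subset K$. The element $a=P_1(y)c$ is a projection which is rigidly collinear with $y$, and $a'\perp y$.
\end{lemma}
\begin{proof}
Lemma~\ref{three}(b) gives $U_2(y)\subset K$. Then Lemma~\ref{three}(c) shows that $a$ is a projection with $a'\perp y$. So $U_2(y)\subset K\cap U_0(a')\subset U_1(a)$. A second use of Lemma~\ref{three}(b) gives $U_2(a)\subset U_1(y)$.
\end{proof}

We call $a$ the \emph{partner} of $y$. By Lemma~\ref{match}, the orthogonal decompositions of $y$ correspond to those of $a$, with the pieces of $a$ being the partners of the pieces of $y$. In particular, orthogonal tripotents of $K$ have orthogonal partners.

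\begin{lemma}\label{normal}
If projections $p_\alpha$ tend to $0$ weak$^*$, then every bounded net $y_\alpha\in K\cap U_1(p_\alpha)$ tends to $0$ weak$^*$.
\end{lemma}
\begin{proof}
Assume $\|y_\alpha\|\le1$. Then $\|p_\alpha'+y_\alpha\|\le1$, so every cluster point $y\in K$ satisfies $\|c+y\|\le1$. Hence $F_c\subset F_{c+y}$, and $y\in U_0(c)=\{0\}$.
\end{proof}

\begin{lemma}\label{central}
If $z$ is a central projection, then $Z=Z_0(z)\oplus^{\ell^1}Z_0(z')$.
\end{lemma}
\begin{proof}
By centrality and JP, $U_1(z)\cap U_1(z')=\{0\}$. So $U$ is the direct sum of $U_0(z')=U_2(z)\oplus U_1(z)$ and $U_0(z)=U_2(z')\oplus U_1(z')$.

Let $y\in U_1(z)$ be a tripotent, so that $y\perp z'$. Then $U_2(y)\cap U_1(z')=\{0\}$. Also $U_1(y)\cap U_1(z')=\{0\}$ by Lemma~\ref{three}(a), since $S_z$ is the identity on this space. Thus $U_0(z)\subset U_0(y)$. The same inclusion holds for tripotents $y\in U_2(z)$. So every tripotent $t\in U_0(z)$ satisfies $U_0(z')\subset U_0(t)$. Taking $t=v(f)$ for $f\in Z_0(z)$ completes the proof.
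\end{proof}

\subsection{Rotations}

Let $\cL$ be the complex Lie algebra spanned by the hermitian operators on $U$. For $H,H'$ hermitian put $(H+iH')^\sharp=H-iH'$. Then $\sharp$ is bounded, and $[T,R]^\sharp=[R^\sharp,T^\sharp]$. Define
\[
\cN=\{E\in\cL:\ E=P_1(c)EP_2(c),\ \ E^\sharp=P_2(c)E^\sharp P_1(c)\}.
\]

\begin{lemma}\label{unique}
If $E\in\cN$ and $y=Ec$, then $Ep=P_1(p)y$ for every projection $p$, and $\|E\|\le2\|y\|$. The subspace $\cN c$ of $K$ is weak$^*$-closed.
\end{lemma}
\begin{proof}
By Lemma~\ref{corner}, $Ep\in K\cap U_1(p)$ and $Ep'\in K\cap U_1(p')=K\cap U_0(p)$. This gives the formula, and with it $E(p'-p)=S_py$. The unit ball of $A(c)$ is the closed convex hull of the elements $p'-p$, so $\|E\|\le2\|y\|$. Closedness follows from compactness and the Krein--\v Smulian theorem.
\end{proof}

\begin{lemma}\label{rotation}
Let $y\in K$ be a tripotent with partner $a$. If $a$ and $y$ lie in a common Peirce $2$-space $U_2(r)$, then $y\in\cN c$.
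\end{lemma}
\begin{proof}
Put $U_{ij}=U_i(a)\cap U_j(y)$, and define $Z_{ij}$ similarly. Then $U$ is the sum of $U_{21}=U_2(a)$, $U_{12}=U_2(y)$, $U_{11}$, $U_{10}$, $U_{01}$ and $U_{00}$. By the Peirce rules in $U_2(r)$,
\[
q=(\cos\theta)a+\beta(\sin\theta)y\qquad(\theta\in\RR,\ |\beta|=1)
\]
is a tripotent. We claim that, in operator norm,
\begin{equation}\label{expand}
S_q=S_a+\theta(\beta E_0+\bar\beta F_0)+O(\theta^2),
\end{equation}
where $E_0U_{ij}\subset U_{i-1,j+1}$ and $F_0U_{ij}\subset U_{i+1,j-1}$. We check this on each summand.

\smallskip
\emph{Case 1: $U_{21}+U_{12}$.} On $U_2(r)$ we have $S_q=I-8\,q\bx q+8(q\bx q)^2$ and
\[
q\bx q=a\bx a+\theta(\beta\,y\bx a+\bar\beta\,a\bx y)+O(\theta^2).
\]
So (\ref{expand}) follows from the Peirce rules. These rules also give $U_2(q)=\{q,U_2(r),q\}\subset U_{21}+U_{12}$.

\smallskip
\emph{Case 2: $U_{00}$.} Every tripotent in $U_{00}$ is orthogonal to $q$. So $U_{00}\subset U_0(q)$ and $Z_{00}\subset Z_0(q)$, and $S_q=I=S_a$ on $U_{00}$.

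\smallskip
\emph{Case 3: $U_{11}$.} The isometry $S_aS_y$ sends $q$ to $-q$, so it commutes with every $P_k(q)$. Its fixed space is $U_{11}+U_{00}$. By Case 2, each $P_k(q)$ therefore commutes with the projection onto $U_{11}$. By Case 1, $P_2(q)$ vanishes on $U_{11}$.

Suppose that $P_0(q)$ does not vanish on $U_{11}$. Then by (F3) there is a nonzero tripotent $t\in U_0(q)\cap U_{11}$. As $S_at=-t$, both $q$ and $S_aq$ lie in $U_0(t)$. For $|\theta|<\pi/2$ this gives $a\in U_0(t)$, which contradicts $t\in U_1(a)$. Hence $S_q=-I=S_a$ on $U_{11}$.

\smallskip
\emph{Case 4: $U_{01}$ and $U_{10}$.} Let $t\in U_{01}$ be a tripotent. Since $U_2(t)\subset U_0(a)$ and $U_2(y)\subset U_1(a)$, Lemma~\ref{three}(c) gives $y=y_1+y_2$ with $y_1\in U_1(t)$ and $y_2\perp t$. Let $a=a_1+a_2$ and $q=q_1+q_2$ be the corresponding orthogonal decompositions. Then $t\perp q_2$, so JP gives $S_qt=S_{q_1}t$. It also gives $t\in U_1(y_1)$ and $y_1\in U_2(a_1+t)$.

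In the triple $U_2(a_1+t)$ we have $\{q_1,t,q_1\}=0$. Therefore
\[
S_qt=t-4\{q_1,q_1,t\}=(\cos2\theta)\,t-2\bar\beta(\sin2\theta)\{a_1,y_1,t\}.
\]
The element $\{a_1,y_1,t\}$ lies in $U_1(a_1)\cap U_0(y_1)$. It also lies in $U_2(a_1+t)\subset U_0(a_2)\cap U_0(y_2)$, and hence in $U_{10}$.

By linearity and weak$^*$-continuity, $S_q=(\cos2\theta)I+\bar\beta(\sin2\theta)R$ on $U_{01}$. Here $R:U_{01}\to U_{10}$ is the restriction of $S_q$ for $\theta=\pi/4$ and $\beta=1$. Interchanging $a$ and $y$ gives $S_q=-(\cos2\theta)I+\beta(\sin2\theta)R'$ on $U_{10}$, with $R':U_{10}\to U_{01}$. This proves (\ref{expand}).

\smallskip
Put $E=E_0S_a$ and $F=-F_0S_a$. Since $S_qS_a$ is an isometry, $\beta E-\bar\beta F$ is skew-hermitian for all $\beta$. So $E\in\cL$ and $F=E^\sharp$. Differentiating $S_qq=q$ gives $Ea=2y$.

As $q\perp a'$, the isometries $S_qS_a$ fix $a'$ and commute with $D(a')$. Hence $Ea'=0$, and $E$ and $F$ commute with $D(a')$. From $D(c)=D(a)+D(a')$ we get $[D(c),E]=-\frac12E$ and $[D(c),F]=\frac12F$. Thus $E\in\cN$ and $Ec=2y$.
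\end{proof}

\begin{proposition}\label{enough}
If $\cA$ has no nonzero commutative direct summand, then $\cN c=K$.
\end{proposition}
\begin{proof}
If $f\in Z_1(c)$, then $f(y)>0$ for every nonzero tripotent $y\le v(f)$. Since $\cN c$ is weak$^*$-closed, it suffices to show that every nonzero tripotent $y\in K$ majorizes a nonzero tripotent in $\cN c$.

Every nonzero projection majorizes a noncentral one. After shrinking $y$, we may therefore assume that its partner $a$ is not central, so that $U_1(a)\cap U_1(a')\ne\{0\}$. Lemma~\ref{three}(a) with $(s,t,w)=(a,a',y)$ shows that this space meets $U_1(y)$ nontrivially. So $S_a$ has the eigenvalue $-1$ on $U_1(y)\cap U_1(a')$. Lemma~\ref{three}(a) with $(s,t,w)=(y,a',a)$ shows that it also has the eigenvalue $1$ there. Since $U_2(a)\subset U_0(a')$, we conclude that $U_0(a)\cap U_1(y)$ contains a nonzero tripotent $t$.

By Lemma~\ref{three}(c), $y_1=P_1(t)y$ is a tripotent below $y$. It is nonzero, because $t$ is not orthogonal to $y$. By JP, $y_1\in U_1(a)\cap U_1(t)\subset U_2(a+t)$. The partner of $y_1$ lies below $a$, so it too belongs to $U_2(a+t)$. Lemma~\ref{rotation} applies.
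\end{proof}

\subsection{Construction of the triple product}

The formula for the triple product below, and the identity (\ref{id4}), are familiar from the description of symmetric Siegel domains by Jordan algebras; see \cite{KU}. Here they are derived from the isometry group.

\begin{proposition}\label{triple}
If $\cN c=K$, then $U$ is a $JB^*$-triple.
\end{proposition}
\begin{proof}
For $y\in K$ let $E_y\in\cN$ be the operator with $E_yc=y$, and put $\delta_y=E_y-E_y^\sharp$. This operator is skew-hermitian. For $z\in\cA$ and $x,y\in K$ define
\[
zy=E_yz\in K,\qquad\ip xy=E_y^\sharp x\in\cA.
\]
A word such as $zwy$ means $z(wy)$.

\smallskip
\emph{Step 1: identities.} For $z,w\in\cA$ and $x,y,y'\in K$,
\begin{gather}
2(z\circ w)y=zwy+wzy,\label{id1}\\
\ip xy^*=\ip yx,\qquad\ip yy\ge0,\label{id2}\\
2z\circ\ip xy=\ip{zx}y+\ip x{z^*y},\label{id3}\\
\ip{zx}yx=z\ip xyx,\qquad\ip x{z^*y}x=\ip xyzx,\label{id4}\\
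\ip{\ip xyx}{y'}=\ip x{\ip{y'}xy}.\label{id5}
\end{gather}

By Lemma~\ref{unique} and JP, orthogonal projections act on $K$ as mutually annihilating idempotents. So (\ref{id1}) follows from the spectral theorem.

For $\varphi\in F_c$ and $T\in\cL$ we have $\varphi(T^\sharp c)=\overline{\varphi(Tc)}$. Taking $T=[E_y^\sharp,E_x]$ gives the first part of (\ref{id2}). The second part follows by expanding $\re\varphi(e^{t\delta_y}c)\le1$ to second order.

It suffices to prove (\ref{id3}) when $z=p$ is a projection and each of $x,y$ lies in $U_1(p)$ or in $U_1(p')$. By uniqueness, $S_pE_yS_p=E_{S_py}$, so $S_p\ip xy=\ip{S_px}{S_py}$. In the mixed cases this gives $\ip xy\in U_1(p)$. If $x,y\in U_1(p)$, then $\ip xy$ is fixed by $S_p$. Since $x\in U_0(p')$, Lemma~\ref{corner} then gives $\ip xy\in U_2(p)$. The case $x,y\in U_1(p')$ is symmetric. This proves (\ref{id3}).

The operator $E_xE_y^\sharp E_x=\frac12[[E_x,E_y^\sharp],E_x]$ lies in $\cL$, and its image under $\sharp$ is $E_x^\sharp E_yE_x^\sharp$. So it belongs to $\cN$ and equals $E_{\ip xyx}$. Evaluating this equation at $z$ gives the first part of (\ref{id4}), and the second part then follows from (\ref{id1}) and (\ref{id3}). Applying $\sharp$ to the equation and evaluating at $y'$ gives (\ref{id5}), in view of (\ref{id2}).

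Expanding the triple product of $\cA$ and using (\ref{id1}) and (\ref{id3}), we also obtain, for $b\in\cA$,
\begin{equation}\label{id6}
\begin{gathered}
\{z,b,z\}y=zb^*zy,\qquad\{z,\ip yx,z\}=\ip{zx}{z^*y},\\
2\{z,b,\ip xy\}=\ip{zb^*x}y+\ip x{z^*by}.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: continuity.} By compactness and uniqueness, $zy$ and $\ip xy$ are weak$^*$-continuous in $y$. By (\ref{id2}), $\ip xy$ is weak$^*$-continuous in $x$ as well.

Now let $z_\alpha\downarrow0$ in $\cA$, and let $p_\alpha$ be the spectral projection of $z_\alpha$ for $[\varepsilon,\infty)$. Then $p_\alpha\to0$ weak$^*$, so $p_\alpha z_\alpha y\to0$ weak$^*$ by Lemma~\ref{normal}. Also $\|p_\alpha'z_\alpha y\|\le2\varepsilon\|y\|$. Hence $z\mapsto f(zy)$ is a normal functional for every $f\in Z$, and $zy$ is weak$^*$-continuous in $z$.

\smallskip
\emph{Step 3: the product and its derivations.} For $x=z+\xi$ and $a=b+\eta$ in $\cA\oplus K$, define
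\[
\{x,a,x\}=\{z,b,z\}+zb^*\xi+\ip\xi{z^*\eta}+\ip\xi\eta\xi,
\]
and polarize in $x$. This is a separately weak$^*$-continuous triple product. For $b\in\cA$ extend $L_b$ to $U$ by $L_b\xi=\frac12b\xi$. We claim that
\[
\rho:=T\{x,a,x\}-2\{Tx,a,x\}+\{x,T'a,x\}=0
\]
when $(T,T')$ is $(E_y,E_y^\sharp)$, $(E_y^\sharp,E_y)$, or $(L_h,L_h)$ with $h\in A(c)$.

For $T=E_y$,
\begin{align*}
\rho={}&\big(\{z,b,z\}y-zb^*zy\big)+\big(\{z,\ip\eta y,z\}-\ip{zy}{z^*\eta}\big)\\
&+\big(\ip\xi{z^*\eta}y-\ip\xi\eta zy-\ip{zy}\eta\xi+z\ip y\eta\xi\big).
\end{align*}
The first two brackets vanish by (\ref{id6}). Polarizing the second part of (\ref{id4}) turns the third bracket into
\[
\ip y\eta z\xi+z\ip y\eta\xi-\ip y{z^*\eta}\xi-\ip{zy}\eta\xi,
\]
which is zero by (\ref{id1}) and (\ref{id3}).

For $T=E_y^\sharp$, with $w=\ip\xi y$,
\begin{align*}
\rho={}&\big(\ip{zb^*\xi}y+\ip\xi{z^*by}-2\{z,b,w\}\big)+\big(\ip\xi{by}\xi-wb^*\xi\big)\\
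&+\big(\ip{\ip\xi\eta\xi}y-\ip\xi{w^*\eta}\big).
\end{align*}
The brackets vanish by (\ref{id6}), (\ref{id4}) and (\ref{id5}) respectively.

For $T=L_h$, the first term of $\{x,a,x\}$ contributes zero because $\cA$ is a Jordan algebra. By (\ref{id1}), the other three contribute
\begin{align*}
2\rho={}&\big(hzb^*-(hz+zh)b^*-zb^*h+z(hb^*+b^*h)\big)\xi\\
&+\big(2h\circ\ip\xi{z^*\eta}-\ip{h\xi}{z^*\eta}-\ip\xi{hz^*\eta}\big)\\
&+\big(h\ip\xi\eta\xi-\ip{h\xi}\eta\xi-\ip\xi\eta h\xi+\ip\xi{h\eta}\xi\big).
\end{align*}
This is zero by (\ref{id3}) and (\ref{id4}). Thus every $\delta_y$ and every $iL_h$ is a derivation of the triple product.

\smallskip
\emph{Step 4: the axioms.} Let $\Gamma$ and $\Delta$ be the groups generated by the operators $e^{\delta_y}$ and $e^{iL_h}$ respectively. Both consist of weak$^*$-continuous automorphisms of the triple product. The elements of $\Gamma$ are isometries. Those of $\Delta$ commute with $D(c)$ and are isometric on $\cA$.

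Since $\delta_yc=y$, Lemma~\ref{critical} shows that the $\Gamma$-orbit of every $f\in Z$ comes arbitrarily close to $Z_2(c)$. Combine this with the density claim in the proof of Theorem~\ref{algebra}. It follows that the pairs of unit vectors
\[
\big(\varphi\circ(\gamma d)^{-1},\ \gamma dc\big),\qquad\varphi\in F_c,\ \gamma\in\Gamma,\ d\in\Delta,
\]
have first coordinates dense in the unit sphere of $Z$. We have $c\bx c=D(c)=\frac12(I+P_2(c))$, so $\gamma dc\bx\gamma dc=\gamma D(c)\gamma^{-1}$ is a contraction. Also
\[
\varphi\{a,a,c\}=\varphi(b\circ b^*)+\tfrac12\varphi(\ip\eta\eta)\ge|\varphi(a)|^2.
\]
By invariance, Lemma~\ref{criterion} applies. So every $a\bx a$ is hermitian, with nonnegative spectrum and norm $\|a\|^2$. In particular $L_h=\frac12(h\bx c+c\bx h)$ is hermitian.

Let $\cD$ be the Lie algebra of skew-hermitian derivations. It contains every $\delta_y$ and every $iL_h$. So $\cD c$ spans $U$, and $a\bx c=L_b+\frac12E_\eta\in\cD+i\cD$ for all $a$. For $\delta\in\cD$,
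\[
a\bx\delta c=[\delta,a\bx c]-\delta a\bx c\in\cD+i\cD.
\]
Hence $a\bx a\in\cD+i\cD$. As $a\bx a$ is hermitian, $i\,a\bx a\in\cD$. This is the Jordan triple identity.
\end{proof}

\subsection{The commutative case and the main theorem}

When $\cA$ is commutative the hypothesis of Lemma~\ref{rotation} is not available. Instead we apply, fibre by fibre, the classical characterization of Hilbert spaces by reflections (see, for example, \cite{SZ}).

\begin{proposition}\label{abelian}
If $\cA$ is commutative, then $U$ is a $JB^*$-triple.
\end{proposition}
\begin{proof}
Write $\cA=C(\Omega)$. By Lemma~\ref{central}, $P_2(p)+P_1(p)$ is an $M$-projection with range $U_0(p')$ for each projection $p$, and it depends additively on $p$. So $U$ is a Banach $\cA$-module, with $px=(P_2(p)+P_1(p))x$, and all Peirce projections are module maps. By Lemma~\ref{normal}, $p_\alpha\uparrow p$ implies $p_\alpha x\to px$ weak$^*$. Hence $\|px\|=\sup\|p_\alpha x\|$. It also follows that each $x$ has a \emph{support}, the smallest projection $p$ with $px=x$.

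\smallskip
\emph{Orthogonal tripotents have disjoint supports.} Suppose not. After passing to a nonzero summand we may assume that $e_1\perp e_2$ both have support $c$. After passing to a smaller summand and perhaps interchanging them, we may assume that $P_2(c)e_1=\psi P_2(c)e_2$, with $\psi\in\cA$ and $\|\psi\|\le1$.

Then $x=e_1-\psi e_2$ lies in $K$, and $e_1\le[x]$. By Lemma~\ref{partner}, $e_1\in U_2([x])\subset K$. The partner of $e_1$ majorizes its support, so it equals $c$. Hence $U_0(e_1)\cap\cA=\{0\}$. Also $U_0(e_1)\cap K=\{0\}$, since the partner of a tripotent in this space is orthogonal to $c$. So $U_0(e_1)=\{0\}$, a contradiction.

Consequently, if a tripotent $e$ has support $c$, then $U_0(e)=\{0\}$ and every tripotent below $e$ has the form $pe$. Thus $U_2(e)=\cA e$, and
\begin{equation}\label{reflect}
S_ex=2\ell(x)e-x\quad\text{with }\ell(x)\in\cA.
\end{equation}

\smallskip
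\emph{The elements $\psi e$, with $\psi\in\cA$ and $e$ of support $c$, are dense in $U$.} Fix $x\in U$ and $\varepsilon>0$, and let $p\ne0$. By the Bishop--Phelps theorem, $px$ is within $\varepsilon$ of a nonzero norm attaining element of $pU$. Such an element has the form $\lambda e_0+x_0$, where $e_0$ is a nonzero tripotent and $x_0\in U_0(e_0)$. The support $p_0\le p$ of $e_0$ annihilates $x_0$, so $\|p_0x-\lambda e_0\|\le\varepsilon$.

Take a maximal family of such triples $(p_i,\lambda_i,e_i)$ with orthogonal $p_i$. Then $\sum p_i=c$. Let $w$ be a weak$^*$ cluster point of the finite sums of the $e_i$. Then $[w]$ has support $c$, so $w=[w]$. With $\psi=\sum\lambda_ip_i$ we have $\|x-\psi w\|\le\varepsilon$.

\smallskip
\emph{The fibres are inner product spaces.} For $\omega\in\Omega$ put $|x|(\omega)=\inf\{\|px\|:p(\omega)=1\}$. This is a seminorm in $x$, with $|\psi x|=|\psi|\,|x|$ and $\|x\|=\sup_\omega|x|(\omega)$. The function $|x|$ is upper semicontinuous by definition. It is lower semicontinuous because $\|px\|=\sup\|p_\alpha x\|$ when $p_\alpha\uparrow p$.

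Let $U_\omega$ be the normed space defined by this seminorm. By (\ref{reflect}) and the density just proved, a dense set of unit vectors $x_0\in U_\omega$ admit a functional $\ell$ with $\ell(x_0)=1$ for which $x\mapsto2\ell(x)x_0-x$ is contractive. By weak$^*$-compactness of the functionals, all unit vectors do. These maps are involutions, hence isometries, and they preserve every subspace containing $x_0$.

On a two-dimensional subspace, choose an inner product invariant under the compact group of isometries. Then the orthogonal reflection in every complex line is an isometry. Together with the scalars, these reflections act transitively on the Euclidean sphere. So $U_\omega$ satisfies the parallelogram law.

Polarization of $|x|^2$ now gives an $\cA$-valued inner product which defines the norm of $U$. Thus $U$ is a Hilbert $C^*$-module, hence a $JB^*$-triple.
\end{proof}

\begin{theorem}\label{main}
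A complex Banach space is isometric to the predual of a $JBW^*$-triple if and only if it is a locally base normed, neutral, strongly facially symmetric space satisfying JP.
\end{theorem}
\begin{proof}
Necessity was recalled in Section~\ref{sec1}. For sufficiency, let $z$ be the central projection for which $U_2(z)$ is commutative and $U_2(z')$ has no nonzero commutative summand. By Lemma~\ref{central}, $Z$ is the $\ell^1$-sum of $Z_0(z')$ and $Z_0(z)$. Both summands satisfy the axioms, and they have the maximal tripotents $z$ and $z'$ respectively.

The dual of the first summand is a $JB^*$-triple by Proposition~\ref{abelian}. The dual of the second is one by Propositions~\ref{enough} and~\ref{triple}. Hence their $\ell^\infty$-sum $U$ is a $JBW^*$-triple.
\end{proof}

In particular, a space satisfying these axioms is $L$-embedded \cite{BT} and has the pure state properties \cite{FR85,ER}. By \cite{FR85}, it also has the atomic decomposition of \cite[\S2.4]{NR}, and the nonatomic summand is itself the predual of a $JBW^*$-triple.

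\section{State spaces of $JB^*$-triples}\label{sec4}

\subsection{Characterization of the dual ball of a $JB^*$-triple}

In \cite[\S3.3]{NR}, a dual space $X^*$ is called \emph{strongly spectral} if each $x\in X$ has a spectral family of faces, indexed by the Borel subsets of $(0,\|x\|]$ and subject to five conditions. We need only the following consequence, which is proved there when closed faces are exposed. The associated tripotents $v_B$ satisfy $x=\int t\,dv_B$, and $\int\phi\,dv_B\in X$ for every $\phi\in C_0(0,\|x\|]$. The integrals are norm limits of Riemann sums of orthogonal tripotents.

We say that $X$ is \emph{closed under cubes} if the following holds. Whenever $x\in X$ is the norm limit in $X^{**}$ of finite sums $\sum t_jv_j$, with $t_j\ge0$ and the $v_j$ orthogonal tripotents, the corresponding sums $\sum t_j^3v_j$ converge to an element of $X$. This condition does not assert that such approximations exist.

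\begin{theorem}\label{dual}
For a complex Banach space $X$ the following are equivalent.
\begin{description}
\item[(a)] $X$ is isometric to a $JB^*$-triple.
\item[(b)] $X^*$ is a locally base normed, strongly spectral, neutral SFS space satisfying JP.
\item[(c)] $X^*$ is a locally base normed neutral SFS space satisfying JP, and $X$ is closed under cubes.
\end{description}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is in \cite[\S3.3]{NR}. Under (b) or (c), $X^{**}$ is a $JBW^*$-triple by Theorem~\ref{main}. In particular, norm closed proper faces of the unit ball of $X^*$ are exposed \cite{ER}.

By the spectral theorem, every $x\in X^{**}$ is a norm limit of sums $\sum t_jv_j$ as above. For any such approximation, $\sum t_j^3v_j\to\{x,x,x\}$. So $X$ is closed under cubes exactly when $\{x,x,x\}\in X$ for all $x\in X$. Under (b) this holds, because $\{x,x,x\}=\int t^3\,dv_B$. Under (c), polarization shows that $X$ is a closed subtriple of $X^{**}$, which gives (a).
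\end{proof}

Combining this with \cite[Theorem 4.3]{NR03}, an operator space $X$ is completely isometric to a ternary ring of operators if and only if $M_n(X)$ satisfies (c) for every $n\ge2$.

\subsection{The remaining hypotheses}

The first example shows that the Jordan decomposition cannot be dropped from Theorem~\ref{main}. The function theory in it is classical \cite{Ando,Gar}.

\begin{example}\label{hardy}
{\it The space $Z=L^1(\mathbb T)/H^1_0$ is neutral and SFS and satisfies JP, but it is not the predual of a $JBW^*$-triple.}

Here $U=H^\infty$. Every unit vector $f\in Z$ has a representative $g$ with $\|g\|_1=1$ \cite[Chapter IV]{Gar}. The set $B=\{g\ne0\}$ has positive measure. If $f\in F_x$, then $x=\bar g/|g|$ almost everywhere on $B$. A function in $H^\infty$ is determined by its values on $B$, so $f$ has only one supporting functional. Consequently no two nonzero elements of $Z$ are orthogonal.

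The face $F_x$ contains the coset of $\phi\bar x$ for every probability density $\phi$ carried by $B$. A function in $H^\infty$ which annihilates $F_x$ therefore vanishes on $B$, and so is zero.

Thus every norm exposed face $F$ satisfies $\overline{\rm sp}\,F=Z$ and $F^\perp=\{0\}$. With $S_F=P_2(F)=I$, the space is neutral and SFS, and JP holds trivially. On the other hand, $F$ contains two distinct points. A Jordan decomposition of their difference would produce two nonzero orthogonal elements. So $Z$ is not locally base normed, and $U$ is not a $JB^*$-triple.
\end{example}

The second example is a standard predual of $\ell^1$. It shows that closure under cubes cannot be dropped from Theorem~\ref{dual}(c).

\begin{example}
Let $X$ be the space of convergent complex sequences with $\lim x_n=(x_1+x_2)/2$, in the supremum norm. Then $X^*=\ell^1$, so $X^*$ satisfies all the other conditions in (c). The sequence $(1,0,\frac12,\frac12,\dots)$ lies in $X$, but its cube does not. By Theorem~\ref{dual}, $X$ is not isometric to a $JB^*$-triple.
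\end{example}

Two questions remain open. We do not know whether JP follows from the other hypotheses of Theorem~\ref{main}; by Theorem~\ref{algebra} it does when some norm exposed face has dense span. Nor do we know whether the Jordan decomposition can be omitted from Theorem~\ref{dual}(b), where the full spectral axiom is available.

\end{document}
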